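\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\sectionfont{\scshape\centering\fontsize{11}{14}\selectfont}
\subsectionfont{\scshape\fontsize{11}{14}\selectfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\Ent}{\mathfrak{E}}
\newcommand{\gl}{\mathfrak{gl}}

\title{\large\bf A SHORT PROOF OF THE EDGE SCALING LIMIT OF $\mathsf{GL}_N(\mathbb{C})$ BROWNIAN MOTION}
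\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assiotis and Mirsajjadi proved that the singular values of Brownian motion on $\mathsf{GL}_N(\C)$ have an edge scaling limit from general initial conditions. The limit is a Feller diffusion, described by an infinite system of SDE, a Gibbs property and a stochastic PDE on entire functions. We give a short proof of their whole theorem by elementary stochastic calculus. It rests on two observations. First, finite systems driven by the same Brownian motions depend on their initial conditions in a Lipschitz way, uniformly in the number of particles. Second, the limit is a Doob transform of an independent pair: a geometric Brownian motion, and a copy of the limit with shifted drift. The proof also shows that the limit is a strong solution, and it gives a rate of convergence.
\end{abstract}

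\tableofcontents

\section{Introduction}

The aim of this paper is a short proof of the main theorem of Assiotis and Mirsajjadi \cite[Theorem 1.4]{AM26}. That theorem concerns the largest singular values of Brownian motion on $\mathsf{GL}_N(\C)$ \cite{NRW,JonesOConnell} as $N\to\infty$. It constructs their limit from general initial conditions and describes it in three ways: by an infinite system of stochastic differential equations (SDE), by a Gibbs property in the sense of Corwin and Hammond \cite{CorwinHammond}, and by a stochastic partial differential equation for an entire function. For the identity initial matrix the limit was constructed earlier by Ahn \cite{Ahn}, who showed that it also governs long products of large random matrices.

The proof in \cite{AM26} goes through the method of intertwiners of Borodin and Olshanski \cite{BorodinOlshanski}, as developed for random matrices in \cite{AM24}. Two later papers take the theorem as an input and add to it. Mirsajjadi \cite{Mirsajjadi} computes the correlation kernel of the limit, and extends the SDE and the Gibbs property to degenerate initial conditions. Assiotis and Li \cite{AssiotisLi} prove uniqueness in law for the equation on entire functions by a duality argument. We know of no earlier proof of the theorem that avoids the machinery of \cite{AM24}. The one given here needs only textbook stochastic calculus and the well-posedness of the finite particle system.

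\subsection{Main result}

We start with the state space. Let $\mathsf{H}(\C)$ be the space of entire functions. This space, and all spaces of continuous paths, carry the topology of locally uniform convergence.

\begin{defn}
Let $\Upsilon_+$ be the set of pairs $v=((x_i)_{i\ge1},\gamma)$ with
\[
x_1\ge x_2\ge\cdots\ge0,\qquad \sum_{i\ge1}x_i\le\gamma<\infty,
\]
equipped with the product topology. Let $\Upsilon_+^\circ$ be the subset on which $x_1>x_2>\cdots>0$. For $v\in\Upsilon_+$ put
\[
\Ent_v(z)=\ee^{-(\gamma-\sum_i x_i)z}\prod_{i\ge1}(1-x_iz),
\]
and let $\mathfrak{LP}_+=\{\Ent_v:v\in\Upsilon_+\}\subset\mathsf{H}(\C)$.
\end{defn}

Next comes the model. Fix $\theta\in\R$. Let $\mathsf{Y}_N$ solve $\dd\mathsf{Y}_N=\mathsf{Y}_N\dd\boldsymbol{B}_N+\theta\mathsf{Y}_N\dd t$, where the real and imaginary parts of the entries of the $N\times N$ matrix $\boldsymbol{B}_N$ are independent standard Brownian motions. Let $\x_1^{(N)}(t)\ge\cdots\ge\x_N^{(N)}(t)$ be the squared singular values of $\ee^{-Nt/4}\mathsf{Y}_N(t/4)$. They solve
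\begin{equation}\label{SDE}
\dd\x_i=\x_i\,\dd\w_i+\frac{\theta}{2}\x_i\,\dd t+\sum_{j\le N,\,j\ne i}\frac{\x_i\x_j}{\x_i-\x_j}\,\dd t,\qquad 1\le i\le N,
\end{equation}
with independent standard Brownian motions $\w_i$. As in \cite{AM26}, it is this system that we study.

We use one known result about it. \emph{From any initial condition $x_1\ge\cdots\ge x_N>0$, the system \eqref{SDE} has a unique strong solution, and almost surely $\x_1(t)>\cdots>\x_N(t)>0$ for all $t>0$.} In logarithmic coordinates this is the well-posedness of the particle system with interaction $\frac12\coth(\cdot/2)$; see \cite{GraczykMalecki}, and also \cite{Schapira}. Uniqueness in law and the Markov property follow as usual. Coordinates that start at $0$, which correspond to a singular initial matrix, stay at $0$, and interaction terms involving them are read as $0$.

With $\x_i^{(N)}\equiv0$ for $i>N$, define
\[
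\X_N(t)=\Big(\big(N^{-1}\x_i^{(N)}(t)\big)_{i\ge1},\,N^{-1}\sum_i\x_i^{(N)}(t)\Big),
\qquad
\gl_{t;N}(z)=\prod_{i=1}^N\Big(1-\frac{\x_i^{(N)}(t)z}{N}\Big).
\]
Thus $\gl_{t;N}=\Ent_{\X_N(t)}$. For $f\in\mathsf{H}(\C)$ write
\[
\mathcal{A}_\theta f(z)=\frac{\theta}{2}zf'(z)-\frac{z^2}{2}f''(z),\qquad
\mathcal{Q}f(z,w)=\frac{zw}{z-w}\big(f(z)f'(w)-f(w)f'(z)\big),
\]
where $\mathcal{Q}f$ is extended analytically to $z=w$.

\begin{defn}\label{DefGibbs}
Random continuous curves $\x_1>\x_2>\cdots>0$ on $\R_+$ have the Gibbs property with respect to exponential Brownian bridges if the following holds for all $1\le\ell\le k$ and $0\le s_1<s_2$. Condition on all values $\x_j(t)$ with $(j,t)\notin\{\ell,\dots,k\}\times(s_1,s_2)$. Then $\log\x_\ell,\dots,\log\x_k$ on $[s_1,s_2]$ have the law of independent standard Brownian bridges with the given endpoints, conditioned on $\x_{\ell-1}>\x_\ell>\cdots>\x_{k+1}$ throughout $[s_1,s_2]$. Here $\x_0\equiv\infty$.
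\end{defn}

The result we prove is the following.

\begin{thm}[Assiotis--Mirsajjadi]\label{Main}
Let $\theta\in\R$.
\begin{enumerate}
\item[(i)] There is a unique Feller diffusion $\X=((\x_i)_{i\ge1},\bg)$ on $\Upsilon_+$ with the following property. Whenever $\X_N(0)\to v$ in $\Upsilon_+$, the processes $\X_N$ converge in distribution in $\mathrm{C}(\R_+;\Upsilon_+)$ to $\X$ started from $v$.
\item[(ii)] If $v\in\Upsilon_+^\circ$, then almost surely $\X(t)\in\Upsilon_+^\circ$ for all $t\ge0$. Moreover, with independent standard Brownian motions $\w_i$, for all $i\ge1$ and $t\ge0$,
\begin{equation}\label{ISDE}
\x_i(t)=x_i+\int_0^t\x_i\,\dd\w_i+\frac{\theta}{2}\int_0^t\x_i\,\dd s+\int_0^t\sum_{j\ne i}\frac{\x_i\x_j}{\x_i-\x_j}\,\dd s.
\end{equation}
\item[(iii)] If $v\in\Upsilon_+^\circ$, then $(\x_i)_{i\ge1}$ has the Gibbs property with respect to exponential Brownian bridges.
\item[(iv)] In the setting of (i), $\gl_{\bullet;N}$ converges in distribution in $\mathrm{C}(\R_+;\mathfrak{LP}_+)$ to the Markov process $\gl_t=\Ent_{\X(t)}$. This process solves
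\begin{equation}\label{SPDE}
\dd\gl_t(z)=\dd\mathsf{M}_t(z)+\mathcal{A}_\theta\gl_t(z)\,\dd t,\qquad
\langle\mathsf{M}(z),\mathsf{M}(w)\rangle_t=\int_0^t\mathcal{Q}\gl_s(z,w)\,\dd s,
\end{equation}
where $\mathsf{M}\in\mathrm{C}(\R_+;\mathsf{H}(\C))$ and each $\mathsf{M}(z)$, $z\in\C$, is a continuous local martingale.
\item[(v)] If $\theta<0$, then $\gl_t\to1$ in distribution in $\mathfrak{LP}_+$ as $t\to\infty$.
\end{enumerate}
\end{thm}

The proof gives a little more. We build $\X$ as an adapted function of the Brownian motions in \eqref{ISDE}, so it is a strong solution. When $\X_N$ is driven by the same Brownian motions, the convergence holds in probability, with the explicit bound \eqref{Stability} below. For Ahn's initial condition $\x^{(N)}(0)=(1,\dots,1)$ the limiting state is $v=((0,0,\dots),1)$, and the bound says that the $\ell^2$ error on a compact time interval is $O(N^{-1/2})$ in probability.

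\subsection{On the proof}

The system \eqref{SDE} is unchanged by rescaling space, and also by adding particles at $0$. So all the $\X_N$ are a single process, started from different points of a dense subset of $\Upsilon_+$. To prove (i), it suffices to show that this process depends on its starting point in a uniformly continuous way. We do so for the metric
\begin{equation}\label{Metric}
\rho(v,v')^2=\sum_{i\ge1}(x_i-x_i')^2+(\gamma-\gamma')^2.
\end{equation}
For two solutions with the same noise, $\ee^{-(1+\theta)t}\rho^2$ is a supermartingale, whatever the number of particles. This takes the place of the intertwining relations, the explicit transition densities and the convergence theory of \cite{AM24}.

Coupling by the same noise is a classical tool for Dyson-type systems. It gives pathwise uniqueness in \cite{CepaLepingle,GraczykMalecki} and Wasserstein contraction in \cite{BDLL}, and it underlies Tsai's construction of the infinite Dyson model \cite{Tsai}. For \eqref{SDE} the $\ell^2$ distance alone does not satisfy a closed estimate. What seems to be new is the identity \eqref{PairIdentity}, which shows that adding $(\gamma-\gamma')^2$ closes it.

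The second observation is that $-\mathcal{A}_{\theta-2}$ is the generator of the reciprocal of a single free particle. Hence the entire function with parameter $\theta-2$, evaluated at the reciprocal of an independent free particle, is a local martingale. Weighting by it inserts that particle on top of the others. This one formula gives both non-intersection and the Gibbs property. It takes the place of the Lyapunov functions of \cite{AM24} and of the limit theorem for Gibbsian line ensembles in \cite{AM26}. For finite $N$ the formula is a version of a known fact: the logarithms of the particles are Brownian motions with equally spaced drifts, conditioned never to meet \cite{BBO,JonesOConnell}. Our point is that, written for one particle at a time, it passes directly to the limit. A related evaluation, of $1/\gl_t$ along an independent diffusion, gives the duality of \cite{AssiotisLi}.

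Some smaller ingredients are borrowed, and we reprove them. The finite-$N$ It\^o computation behind \eqref{SPDE} is that of \cite{AM26}. The use of characteristic polynomials to keep particles apart goes back to \cite{AM24}. The idea of removing the term $\gamma-\sum_ix_i$ by summing many of the equations comes from \cite{AM24,AM26}. The facts about $\Upsilon_+$ in Lemma \ref{LemSpace} are known; see \cite{Assiotis}.

\section{Infinite-dimensional dynamics from a coupling}

\subsection{Convergence on path space and the Feller property}

Fix independent standard Brownian motions $(\w_i)_{i\ge1}$ and their augmented filtration. Convergence of processes in probability is always meant locally uniformly in time. We use two standard facts.

\begin{lem}\label{LemStandard}
\begin{enumerate}
\item[(a)] Let $Z\ge0$ be a continuous semimartingale with deterministic initial value, whose drift is at most $cZ\,\dd t$ for a constant $c\in\R$. Then
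\[
\E Z(t)\le\ee^{ct}Z(0),\qquad \PP\Big(\sup_{t\le T}Z(t)>a\Big)\le\ee^{|c|T}Z(0)/a\quad(a>0).
\]
\item[(b)] A limit in probability of continuous local martingales $M_n$ with $M_n(0)=0$ is a continuous local martingale.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), $\ee^{-ct}Z(t)$ is a non-negative local supermartingale, hence a supermartingale. In (b), pass to a subsequence that converges almost surely. Then $\sup_n|M_n|$ is continuous and adapted. Stop when it reaches a given level, and use bounded convergence.
\end{proof}

Call $v\in\Upsilon_+$ \emph{finite} if $x_i=0$ for all large $i$ and $\gamma=\sum_ix_i$.

\begin{lem}\label{LemSpace}
The metric $\rho$ is complete and induces the topology of $\Upsilon_+$. The sets $\{\gamma\le R\}$ are compact, and the finite states are dense. The map $v\mapsto\Ent_v$ is a homeomorphism onto $\mathfrak{LP}_+$.
\end{lem}

\begin{proof}
Since $x_i\le\gamma/i$, coordinatewise convergence implies convergence in $\rho$, by dominated convergence. The set $\{\gamma\le R\}$ is closed in a product of compact intervals, so it is compact. Every Cauchy sequence lies in such a set, which gives completeness. A state $v$ is the limit of the finite states $v_n$ whose coordinates are
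\begin{equation}\label{Approx}
x_i+\frac{\gamma-x_1-\cdots-x_n}{n}\quad(i\le n),\qquad 0\quad(i>n).
\end{equation}
In the product $\Ent_v(z)=\ee^{-\gamma z}\prod_i(1-x_iz)\ee^{x_iz}$, the $i$-th factor is $1+O(i^{-2})$, uniformly for bounded $\gamma$ and $z$. So $v\mapsto\Ent_v$ is continuous. It is injective, because the zeros determine the $x_i$ and $\gamma=-\Ent_v'(0)$. Finally, $\gamma$ is bounded along any convergent sequence of functions, so compactness shows that the inverse is continuous.
\end{proof}

For a finite state $v$, solve \eqref{SDE} from $(x_1,\dots,x_N)$, where $N$ is any integer with $x_{N+1}=0$. Set $\x_i\equiv0$ for $i>N$, and let $\X^v=((\x_i)_{i\ge1},\bg)$ with $\bg=\sum_i\x_i$. This does not depend on the choice of $N$. Since \eqref{SDE} is invariant under rescaling of space,
\begin{equation}\label{SameProcess}
\X_N=\X^{v}\quad\text{with }v=\X_N(0).
\end{equation}

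Write $b_{ij}=\x_i\x_j/(\x_i-\x_j)$. Then $b_{ji}=-b_{ij}$, and $b_{ij}\ge\x_j$ for $i<j$. In the sum of the first $k$ equations, only the non-negative terms $b_{ij}$ with $i\le k<j$ survive. This shows that each $b_{ij}$ is integrable at time $0$, even when initial coordinates coincide. In the sum of all the equations the interaction cancels:
\begin{equation}\label{GammaEq}
\dd\bg=\sum_i\x_i\,\dd\w_i+\frac{\theta}{2}\bg\,\dd t.
\end{equation}

Here is the key estimate.

\begin{prop}\label{PropCoupling}
For all finite states $v,v'$ and all $T,\varepsilon>0$,
\begin{equation}\label{Stability}
\PP\Big(\sup_{t\le T}\rho\big(\X^v(t),\X^{v'}(t)\big)>\varepsilon\Big)\le\ee^{|1+\theta|T}\,\frac{\rho(v,v')^2}{\varepsilon^2}.
\end{equation}
\end{prop}

\begin{proof}
Use the same $N$ for both processes, and mark the second one by primes. Put
\[
d_i=\x_i-\x_i',\qquad S=\sum_id_i^2,\qquad \Delta=\bg-\bg'=\sum_id_i.
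\]
We claim that, at positive times,
\begin{equation}\label{PairInequality}
(d_i-d_j)(b_{ij}-b_{ij}')\le d_id_j\qquad(i<j).
\end{equation}
If $\x_i=\x_j=0$ or $\x_i'=\x_j'=0$, the two sides are equal. Otherwise the gaps $g=\x_i-\x_j$ and $g'=\x_i'-\x_j'$ are positive, and $d_i-d_j=g-g'$. Then
\begin{align}
d_id_j-(g-g')\Big(\frac{\x_i\x_j}{g}-\frac{\x_i'\x_j'}{g'}\Big)
&=\x_i\x_j\frac{g'}{g}+\x_i'\x_j'\frac{g}{g'}-\x_i\x_j'-\x_i'\x_j\nonumber\\
&=\frac{(\x_ig'-\x_i'g)(\x_jg'-\x_j'g)}{gg'}
=\frac{(\x_i'\x_j-\x_i\x_j')^2}{gg'}.\label{PairIdentity}
\end{align}
This proves \eqref{PairInequality}.

By It\^o's formula and the antisymmetry of $b_{ij}$, the drift of $S$ is
\[
(1+\theta)S+2\sum_{i<j}(d_i-d_j)(b_{ij}-b_{ij}')\le(1+\theta)S+2\sum_{i<j}d_id_j=\theta S+\Delta^2.
\]
By \eqref{GammaEq}, the drift of $\Delta^2$ is $\theta\Delta^2+S$. So the drift of $\rho^2=S+\Delta^2$ is at most $(1+\theta)\rho^2$, and Lemma \ref{LemStandard}(a) applies.
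\end{proof}

Now let $v\in\Upsilon_+$ be arbitrary, and take finite states $v_n\to v$. By \eqref{Stability}, the processes $\X^{v_n}$ are Cauchy in probability in the complete space $\mathrm{C}(\R_+;\Upsilon_+)$, and their limit does not depend on the sequence. We define $\X^v=((\x_i)_{i\ge1},\bg)$ to be this limit. It is continuous and adapted, and it starts from $v$. The bound \eqref{Stability} passes to the limit, so it holds for all $v,v'\in\Upsilon_+$. In particular, $v\mapsto\X^v$ is continuous in probability.

\begin{lem}\label{LemMoments}
For all $v\in\Upsilon_+$, $k\ge0$ and $t\ge0$,
\begin{equation}\label{Moments}
\E\Big[\bg(t)-\sum_{i\le k}\x_i(t)\Big]\le\ee^{(\theta/2-k)t}\gamma,\qquad
\E\Big[\frac{1}{1+\bg(t)}\Big]\le\frac{\ee^{(1+|\theta|/2)t}}{1+\gamma}.
\end{equation}
\end{lem}

\begin{proof}
By Fatou's lemma we may assume that $v$ is finite. The drift of $Z=\sum_{j>k}\x_j$ is
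\[
\frac{\theta}{2}Z-\sum_{i\le k<j}b_{ij}\le\Big(\frac{\theta}{2}-k\Big)Z.
\]
By \eqref{GammaEq}, the drift of $Z=(1+\bg)^{-1}$ is $-\frac{\theta}{2}\bg Z^2+Z^3\sum_i\x_i^2\le(1+|\theta|/2)Z$. Apply Lemma \ref{LemStandard}(a) in both cases.
\end{proof}

\begin{prop}\label{PropFeller}
The family $(\X^v)_{v\in\Upsilon_+}$ is a Feller diffusion.
\end{prop}

\begin{proof}
For bounded continuous $f$, the function $\mathsf{P}_tf(v)=\E f(\X^v(t))$ is bounded and continuous. Let $G$ be a bounded continuous functional of the path on $[0,s]$. The identity
\[
\E\big[G(\X^v)f(\X^v(s+t))\big]=\E\big[G(\X^v)\,\mathsf{P}_tf(\X^v(s))\big]
\]
holds for finite $v$, by the Markov property of \eqref{SDE}. Both sides are continuous in $v$, so it holds for all $v$. Thus $\X^v$ is Markov with semigroup $(\mathsf{P}_t)_{t\ge0}$.

By the second bound in \eqref{Moments}, $\PP(\bg(t)\le R)\to0$ as $\gamma\to\infty$, for each $R$. Since the sets $\{\gamma\le R\}$ are compact, $\mathsf{P}_t$ preserves $\mathrm{C}_0(\Upsilon_+)$. Continuity of paths gives $\mathsf{P}_tf(v)\to f(v)$ as $t\to0$. So the semigroup is Feller. Strong continuity and the strong Markov property are then automatic \cite[Chapter 19]{Kallenberg}.
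\end{proof}

\subsection{The equation for the entire function}

\begin{prop}\label{PropSPDE}
For every $v\in\Upsilon_+$, the process $\gl_t=\Ent_{\X^v(t)}$ solves \eqref{SPDE}.
\end{prop}

\begin{proof}
First let $v$ be finite, so that $\gl_t(z)$ is the polynomial $f(z)=\prod_i(1-\x_iz)$. Put $a_i(z)=\x_i/(1-\x_iz)$. Every pole in the formulas below is cancelled by a factor of $f$. We have
\[
f'=-f\sum_ia_i,\qquad f''=2f\sum_{i<j}a_ia_j.
\]
Since $f$ is affine in each $\x_i$, It\^o's formula has no second-order term. The drift of $f(z)$ is therefore
\[
\frac{\theta}{2}zf'-zf\sum_{i<j}b_{ij}\Big(\frac{1}{1-\x_iz}-\frac{1}{1-\x_jz}\Big)
=\frac{\theta}{2}zf'-z^2f\sum_{i<j}a_ia_j=\mathcal{A}_\theta f.
\]
Its martingale part is $-zf(z)\sum_ia_i(z)\,\dd\w_i$. Because $(z-w)a_i(z)a_i(w)=a_i(z)-a_i(w)$, the covariation has density
\[
zwf(z)f(w)\sum_ia_i(z)a_i(w)=\mathcal{Q}f(z,w).
\]

For general $v$, define $\mathsf{M}_t=\gl_t-\gl_0-\int_0^t\mathcal{A}_\theta\gl_s\,\dd s$, which belongs to $\mathrm{C}(\R_+;\mathsf{H}(\C))$. By Lemma \ref{LemSpace} and Cauchy's formula, the processes
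\[
\mathsf{M}_t(z)\qquad\text{and}\qquad\mathsf{M}_t(z)\mathsf{M}_t(w)-\int_0^t\mathcal{Q}\gl_s(z,w)\,\dd s
\]
are continuous functions of the path $\X^v$. They are local martingales for finite $v$, and hence for all $v$ by Lemma \ref{LemStandard}(b).
\end{proof}

\subsection{Non-intersection and the Gibbs property}

Let $\sigma v=((x_2,x_3,\dots),\gamma-x_1)$ be the state $v$ with its top particle removed. Suppose that $x_1>x_2$, and let
\[
\y_1(t)=x_1\exp\Big(\w_1(t)+\frac{\theta-1}{2}t\Big)
\]
be the solution of \eqref{SDE} with $N=1$. Let $\U$ be the process constructed above with $\theta-2$ in place of $\theta$, started from $\sigma v$ and driven by $\w_2,\w_3,\dots$. It is independent of $\y_1$. Label its particles $\y_2\ge\y_3\ge\cdots$, and set
\[
H(t)=\Ent_{\U(t)}\big(1/\y_1(t)\big),\qquad \tau=\inf\{t:\y_1(t)=\y_2(t)\}.
\]
The product formula for $\Ent$ shows that $0<H\le1$ before time $\tau$, and that $H(\tau)=0$ if $\tau<\infty$.

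\begin{prop}\label{PropDoob}
Let $v\in\Upsilon_+$ satisfy $x_1>x_2$, and let $T>0$. For every bounded measurable functional $F$ of paths on $[0,T]$,
\begin{equation}\label{Doob}
\E\big[F(\x_1,\sigma\X^v)\big]=\E\big[F(\y_1,\U)\,D\big],\qquad D=\mathbf{1}_{\{\tau>T\}}\frac{H(T)}{H(0)}.
\end{equation}
\end{prop}

\begin{proof}
First let $v$ be finite. The process $\zeta=1/\y_1$ solves $\dd\zeta=-\zeta\,\dd\w_1+(1-\theta/2)\zeta\,\dd t$, so its generator is $-\mathcal{A}_{\theta-2}$. By Proposition \ref{PropSPDE}, the polynomial $\Ent_{\U}$ has drift $\mathcal{A}_{\theta-2}\Ent_{\U}$, and it is independent of $\zeta$. In It\^o's formula for $H=\Ent_{\U}(\zeta)$ the two drifts cancel. Thus $H$ is a local martingale on all of $\R_+$. Stopped at $\tau$ it is bounded, so
\[
\E D=\frac{\E H(T\wedge\tau)}{H(0)}=1.
\]
Since $H=\prod_{j\ge2}(1-\y_j/\y_1)$, before time $\tau$ we have
\[
\frac{\dd H}{H}=\sum_{j\ge2}\frac{\y_j}{\y_1-\y_j}\,(\dd\w_1-\dd\w_j).
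\]
Under the probability measure $D\cdot\PP$ we have $\tau>T$ almost surely. By Girsanov's theorem \cite[Chapter VIII]{RevuzYor}, the drifts of $\y_1$ and of $\y_j$, $j\ge2$, acquire the extra terms
\[
\sum_{j\ge2}\frac{\y_1\y_j}{\y_1-\y_j}\qquad\text{and}\qquad
-\frac{\y_j^2}{\y_1-\y_j}=\frac{\y_j\y_1}{\y_j-\y_1}+\y_j,
\]
respectively. The last summand turns $\frac{\theta-2}{2}\y_j$ into $\frac{\theta}{2}\y_j$. So under $D\cdot\PP$ the particles $\y_1,\y_2,\dots$ solve \eqref{SDE} on $[0,T]$. Uniqueness in law gives \eqref{Doob}.

For general $v$, take the finite states $v_n$ of \eqref{Approx}, and mark the corresponding objects by $n$. Along a subsequence, $\X^{v_n}\to\X^v$ and $(\y_1^n,\U^n)\to(\y_1,\U)$ almost surely, and hence also $H^n\to H$. By Lemma \ref{LemStandard}(b), $H$ is a local martingale, so $\E D=1$ as before.

On $\{\tau>T\}$ we have $\tau^n>T$ for all large $n$, so $D^n\to D$ there. Elsewhere $D=0$. Thus $(D-D^n)^+\to0$ almost surely. Since $\E D^n=\E D$, dominated convergence gives
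\[
\E|D^n-D|=2\,\E(D-D^n)^+\longrightarrow0.
\]
So \eqref{Doob} passes to the limit for bounded continuous $F$, and this determines the law.
\end{proof}

\begin{prop}\label{PropGibbs}
Let $v\in\Upsilon_+^\circ$. Then almost surely $\X^v(t)\in\Upsilon_+^\circ$ for all $t\ge0$, and $(\x_i)_{i\ge1}$ has the Gibbs property of Definition \ref{DefGibbs}.
\end{prop}

\begin{proof}
Fix $k\ge1$ and $T>0$. For $i\le k$ let
\[
\y_i(t)=x_i\exp\Big(\w_i(t)+\frac{\theta+1-2i}{2}t\Big).
\]
Let $\U_k$ be an independent copy of our process with parameter $\theta-2k$, started from $\sigma^kv$, and call its top particle $\y_{k+1}$. We claim that the law of $(\x_1,\dots,\x_k,\sigma^k\X^v)$ on $[0,T]$ has a density with respect to the law of $(\y_1,\dots,\y_k,\U_k)$, of the form
\begin{equation}\label{Density}
\mathbf{1}_{\{\y_1>\cdots>\y_{k+1}\text{ on }[0,T]\}}\,\Phi\big(\y_1(T),\dots,\y_k(T),\U_k(T)\big)
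\end{equation}
for some measurable $\Phi\ge0$. For $k=1$ this is \eqref{Doob}. To pass from $k$ to $k+1$, apply \eqref{Doob} to $\U_k$, keeping the independent paths $\y_1,\dots,\y_k$ fixed. This proves the claim. It follows that $\x_1>\cdots>\x_{k+1}\ge0$ on $[0,T]$ almost surely. As $k$ and $T$ are arbitrary, the first assertion holds.

Now take $\ell\le k$ and $s_1<s_2\le T$. Let $\mathcal{G}_T$ be generated by the path $(\y_1,\dots,\y_k,\U_k)$ on $[0,T]$, with the values of $\y_\ell,\dots,\y_k$ on $(s_1,s_2)$ left out. Before weighting by \eqref{Density}, the omitted pieces of $\log\y_\ell,\dots,\log\y_k$ are independent Brownian bridges given $\mathcal{G}_T$, because a constant drift does not affect a bridge. The density \eqref{Density} is a $\mathcal{G}_T$-measurable factor times the indicator of
\[
\{\y_{\ell-1}>\y_\ell>\cdots>\y_{k+1}\text{ on }[s_1,s_2]\},
\]
where $\y_0\equiv\infty$. By Bayes' formula, the conditional law after weighting is that of the same bridges conditioned on this event.

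This conditional law depends only on the endpoints and the two neighbouring curves, and not on $T$. The corresponding $\sigma$-fields for $\X^v$ increase with $T$, and together they generate a $\sigma$-field containing the one in Definition \ref{DefGibbs}. A monotone class argument and the tower property finish the proof.
\end{proof}

\subsection{The equations for the particles}

\begin{prop}\label{PropISDE}
For $v\in\Upsilon_+^\circ$, the process $\X^v$ satisfies \eqref{ISDE} with the Brownian motions used to construct it.
\end{prop}

\begin{proof}
Fix $i$. On the open set $O_i=\{x_{i-1}>x_i>x_{i+1}\}\subset\Upsilon_+$, where $x_0=\infty$, define
\[
B_i(v)=\gamma-x_i+\sum_{j\ne i}\frac{x_j^2}{x_i-x_j}
=\Big(\gamma-\sum_jx_j\Big)+\sum_{j\ne i}\frac{x_ix_j}{x_i-x_j}.
\]
The first expression and the bound $x_j\le\gamma/j$ show that $B_i$ is continuous on $O_i$. The second shows that for finite states $B_i$ is the interaction in \eqref{SDE}. So for the states $v_n$ of \eqref{Approx} with $n>i$, the process $\X=\X^{v_n}$ satisfies
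\begin{equation}\label{WithDust}
\dd\x_i=\x_i\,\dd\w_i+\frac{\theta}{2}\x_i\,\dd t+B_i(\X)\,\dd t.
\end{equation}
By Proposition \ref{PropGibbs}, $\X^v([0,T])$ is almost surely a compact subset of $O_i$. Hence $B_i(\X^{v_n})\to B_i(\X^v)$ in probability, uniformly on $[0,T]$. The stochastic integrals converge in probability as well, so \eqref{WithDust} holds for $\X^v$.

Finally, letting $k\to\infty$ in the first bound of \eqref{Moments} gives $\E[\bg(t)-\sum_j\x_j(t)]=0$ for every $t>0$. By Fubini's theorem, almost surely the non-negative term $\bg(t)-\sum_j\x_j(t)$ vanishes for almost every $t$. So \eqref{WithDust} reduces to \eqref{ISDE}.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}

\begin{proof}
Take for $\X$ the Feller diffusion of Proposition \ref{PropFeller}. If $\X_N(0)\to v$, then \eqref{SameProcess} and \eqref{Stability} give $\X_N\to\X^v$ in probability, and hence in distribution. By \eqref{Approx}, every $v\in\Upsilon_+$ is such a limit of initial conditions, so the diffusion is unique. This proves (i).

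Parts (ii) and (iii) are Propositions \ref{PropGibbs} and \ref{PropISDE}. The homeomorphism $v\mapsto\Ent_v$ transfers the convergence and the Markov property from $\X$ to $\gl$, and Proposition \ref{PropSPDE} completes (iv).

If $\theta<0$, then \eqref{Moments} with $k=0$ gives $\E\bg(t)\le\ee^{\theta t/2}\gamma\to0$. Since $0\le\x_i\le\bg$, the state $\X(t)$ tends in probability to the zero state, whose entire function is $1$. This proves (v).
\end{proof}

\end{document}
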